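\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\poly}{\mathbb{C}[z_1,\ldots,z_d]}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{\bf A short proof of essential normality for distinguished
homogeneous quotient modules over the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Zhao proved that a homogeneous ideal with distinguished zero variety
has a $(1,\infty)$-essentially normal quotient module in $H^2(\mathbb D^d)$.
We give a short elementary proof, which treats all components and multiplicities
at once. It consists of one approximation by Ces\`aro means and a dimension count,
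and it shows that the $k$-th singular value of each commutator is $O(1/k)$.
\end{abstract}

\bigskip
\noindent{\bf 2020 MSC}. 47A13, 46H25

\bigskip
\noindent{\bf Key Words}. Essential normality, quotient module, polydisc,
distinguished variety, Ces\`aro mean

\section{Introduction}

Write $\mathbb D$ for the open unit disc and $\mathbb T$ for the unit circle.
The Hardy space $H^2(\mathbb D^d)$ is the completion of $\poly$ in the norm of
$L^2(\mathbb T^d)$, taken with respect to normalized Haar measure. The
multiplication operators $M_{z_1},\ldots,M_{z_d}$ make it a Hilbert module in the
sense of Douglas and Paulsen \cite{DP}. An ideal $I\subset\poly$ has a zero variety
$Z(I)\subset\mathbb C^d$, a closure $[I]\subset H^2(\mathbb D^d)$, and a quotient
module $\cN=[I]^\perp$, on which a polynomial $f$ acts by
$$S_f=P_{\cN}M_f|_{\cN}.$$
One calls $\cN$ essentially normal if all the commutators $[S_{f_1}^*,S_{f_2}]$ are
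compact, and $(1,\infty)$-essentially normal if they all lie in the Macaev ideal
$$\mathcal L^{(1,\infty)}=\Big\{A\text{ compact}:\ \sum_{k\le L}s_k(A)=O(\log L)\Big\},$$
where $s_1(A)\ge s_2(A)\ge\cdots$ are the singular values of $A$.

Much of the interest in these properties comes from Arveson's conjecture \cite{Ar}
on the unit ball, proofs of which have recently appeared in the preprints
\cite{BD,DFT}. Over the polydisc, essential normality is the exception. Early
examples were found by Douglas and Misra \cite{DM} and by Clark \cite{Cla}. Guo and
Wang \cite{GWp1,GWp2} settled the homogeneous and quasi-homogeneous cases on the
bidisc, where the distinguished varieties of Agler and McCarthy \cite{AM} enter,
and Guo, Wang and Zhang \cite{GWZhang} obtained Macaev estimates in two variables.
For arbitrary $d$, Wang and Zhao \cite[Theorem 1.2]{WZ1} proved $(1,\infty)$-essential
normality for every homogeneous ideal with distinguished variety. We reprove
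their theorem in the following termwise form.

\begin{thm}\label{thm:main}
Let $I$ be a homogeneous ideal of $\poly$ with
$Z(I)\cap\partial\mathbb D^d\subset\mathbb T^d$. Then on $[I]^\perp$,
$$s_k\big([S_{f_1}^*,S_{f_2}]\big)=O(1/k)\qquad\text{for all }f_1,f_2\in\poly.$$
In particular, $[I]^\perp$ is $(1,\infty)$-essentially normal.
\end{thm}

The proof in \cite{WZ1} has three stages. Powers of the ideal of a line are
modelled on sums of weighted Bergman spaces. Other ideals supported on one line
are reached through Voiculescu's extension of the Berger--Shaw theorem. Finally,
the primary components are assembled by showing that the sum of their quotient
modules is closed. The later criterion for homogeneous quotient modules in
\cite{WZ2} and the refinements in \cite[Section 2]{WZZ} both use results of
\cite{WZ1} as input. In two variables, inhomogeneous distinguished ideals are
studied in \cite{GWZhao}, and Guo, Wang and Zhu \cite{GWZhu} recently obtained the
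bound $O(1/k)$ for all distinguished polynomials.

Our argument needs none of the three stages. Its idea is visible when
$z_2-z_1\in I$. In that case
$$z_2^n\equiv\frac1n\sum_{t=1}^n z_1^tz_2^{n-t}\pmod I,$$
so the unit vector $z_2^n$ lies within $n^{-1/2}$ of $I$. A product of such
averages takes care of several lines and of multiplicities, and leads to the
following key estimate.

\begin{prop}\label{prop:key}
Let $d\ge2$ and let $I$ be as in Theorem \ref{thm:main}. There is a constant $C$
such that
$$\operatorname{dist}(g,I)^2\le\frac{C}{n+1}\,\|g\|^2$$
for every homogeneous polynomial $g$ of degree $n$ in which some variable $z_i$
does not occur.
\end{prop}

By duality this is a bound for $\Id-S_{z_i}S_{z_i}^*$ in degree $n$, and the
theorem then follows by linear algebra. Apart from elementary operator theory,
we quote only Hilbert's Nullstellensatz and the fact that a compact analytic
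subvariety of $\mathbb C^d$ is a finite set \cite[Theorem 14.3.1]{Ru}.

\begin{rem}
Several ingredients are familiar. That $Z(I)$ consists of finitely many lines is
observed in \cite[Section 3]{WZ1}. The averages are those of von Neumann's mean
ergodic theorem, and Lemma \ref{lem:cesaro} is, in dual form, a crude discrete
relative of the Nikolskii-type inequalities for exponential sums (see \cite{Er}).
Reducing essential normality to the defect operators, and passing from one defect
operator to the other, are devices used in \cite{GWZhao}, \cite[Section 2]{WZZ}
and \cite[Lemma 2.7]{GWZhu}. What we add is the direct proof of
Proposition \ref{prop:key}, and the observation that it suffices for the theorem.
\end{rem}

Section 2 proves Proposition \ref{prop:key}. Section 3 deduces
Theorem \ref{thm:main} and checks that the rate $1/k$ is optimal.

\section{Approximation by elements of a distinguished homogeneous ideal}

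Throughout this section, $d\ge2$ and $I$ satisfies the hypothesis of
Theorem \ref{thm:main}. The hypothesis is used only to find the following
elements of $I$.

\begin{lem}\label{lem:forms}
There are $m\ge1$ and $\theta_1,\ldots,\theta_m\in\mathbb T$, not necessarily
distinct, such that
$$\prod_{l=1}^m(z_j-\theta_lz_i)\in I\qquad\text{whenever }i\ne j.$$
\end{lem}

\begin{proof}
Every nonzero point of the cone $Z(I)$ has a positive multiple in
$\partial\mathbb D^d$, hence in $\mathbb T^d$. Thus $|z_1|=\cdots=|z_d|$ on $Z(I)$.
The algebraic set $Z(I)\cap\{z_1=1\}$ is therefore compact, and so it is finite.
It follows that all the ratios $z_j/z_i$, for $0\ne z\in Z(I)$, belong to a
nonempty finite set $\Theta\subset\mathbb T$. The polynomials
$\prod_{\theta\in\Theta}(z_j-\theta z_i)$ vanish on $Z(I)$. By the Nullstellensatz,
a common power puts all of them in $I$.
\end{proof}

Fix these $\theta_1,\ldots,\theta_m$, and let $\|\cdot\|_2$ be the norm of
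$L^2(\mathbb T)$.

\begin{lem}\label{lem:cesaro}
For each integer $K\ge1$ there is a polynomial $\varphi(x)$ of degree $mK$,
divisible by $\prod_{l=1}^m(1-\theta_lx)$, such that
$\|1-\varphi\|_2\le2^mK^{-1/2}$.
\end{lem}

\begin{proof}
Put
$$u_l(x)=\frac1K\sum_{t=1}^K(\theta_lx)^t,\qquad \varphi=\prod_{l=1}^m(1-u_l).$$
Since $u_l(\bar\theta_l)=1$, the factor $1-u_l$ is divisible by $1-\theta_lx$.
Moreover, $|u_l|\le1$ on $\mathbb T$ and $\|u_l\|_2=K^{-1/2}$. After expansion,
$1-\varphi$ is a signed sum of $2^m-1$ nonempty products of the $u_l$, each of
norm at most $K^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $C=2m4^m(d-1)^2$. We may assume $n\ge m(d-1)$, since otherwise
$C/(n+1)\ge1$. Set
$$K=\Big\lfloor\frac{n}{m(d-1)}\Big\rfloor\ge1,
\qquad\text{so that}\qquad m(d-1)K\le n<2m(d-1)K,$$
and let $\varphi$ be given by Lemma \ref{lem:cesaro}.

Each monomial of $g$ has degree $n$ in the $d-1$ variables other than $z_i$, so it
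is divisible by $z_j^{mK}$ for some $j\ne i$. Assigning each monomial to one such
$j$, we write
$$g=\sum_{j\ne i}g_j,\qquad \sum_{j\ne i}\|g_j\|^2=\|g\|^2,$$
where $g_j$ is divisible by $z_j^{mK}$ and does not involve $z_i$.

By Lemma \ref{lem:cesaro}, $z_j^{mK}\varphi(z_i/z_j)$ is a polynomial divisible by
$\prod_l(z_j-\theta_lz_i)$. Hence $h_j=g_j\,\varphi(z_i/z_j)$ belongs to $I$ by
Lemma \ref{lem:forms}. Since $g_j$ does not depend on $z_i$, integrating over
$\mathbb T^d$ first in $z_i$ gives
$$\|g_j-h_j\|=\|1-\varphi\|_2\,\|g_j\|.$$
Therefore, by the triangle and Cauchy--Schwarz inequalities,
$$\operatorname{dist}(g,I)^2\le\Big(\sum_{j\ne i}\|g_j-h_j\|\Big)^2
\le\frac{4^m(d-1)}{K}\,\|g\|^2\le\frac{C}{n+1}\,\|g\|^2.\qedhere$$
\end{proof}

\section{Defect operators and commutators of the quotient module}

Keep the assumptions of Section 2, and abbreviate $S_{z_i}$ to $S_i$. Since $I$ is
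homogeneous, $\cN=\bigoplus_{n\ge0}\cN_n$, where $\cN_n$ is the finite-dimensional
space of homogeneous polynomials of degree $n$ in $\cN$. The $S_i$ are commuting
contractions, $S_i$ raises degree by one, and $S_i^*=M_{z_i}^*|_{\cN}$ lowers
degree by one. For an operator $A$ on $\cN$ that preserves degree, let $\|A\|_n$
be the norm of $A|_{\cN_n}$.

\begin{prop}\label{prop:defect}
The sequence $\dim\cN_n$ is eventually constant. For all large $n$ and
$1\le i\le d$,
$$\|\Id-S_iS_i^*\|_n\le\frac C{n+1},\qquad \|\Id-S_i^*S_i\|_n\le\frac C{n+1}.$$
\end{prop}

\begin{proof}
Let $f\in\cN_n$, and let $g=(\Id-M_{z_i}M_{z_i}^*)f$ be the sum of the terms of $f$
that do not involve $z_i$. As $f\perp I$, Proposition \ref{prop:key} gives
$$\|g\|^2=\langle g,f\rangle\le\operatorname{dist}(g,I)\,\|f\|
\le\Big(\frac C{n+1}\Big)^{1/2}\|g\|\,\|f\|.$$
Consequently
\begin{equation}\label{eq:defect}
0\le\|f\|^2-\|S_i^*f\|^2=\|g\|^2\le\frac C{n+1}\|f\|^2,
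\end{equation}
which is the first estimate, for every $n$.

By \eqref{eq:defect}, $S_i^*:\cN_{n+1}\to\cN_n$ is injective for $n\ge C$. The
nonnegative integers $\dim\cN_n$ are thus eventually nonincreasing, and hence
eventually constant. So for large $n$, the map $T=S_i|_{\cN_n}:\cN_n\to\cN_{n+1}$
acts between spaces of the same finite dimension, and $T^*T$ and $TT^*$ have the
same eigenvalues. This yields
$$\|\Id-S_i^*S_i\|_n=\|\Id-S_iS_i^*\|_{n+1}\le\frac C{n+2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d=1$, then either $\cN$ is finite dimensional or $S_1$ is the unilateral
shift, and the commutators have finite rank. Let $d\ge2$. Since $S_iS_j=S_jS_i$,
$$[S_i^*,S_j]=S_i^*S_j\,(\Id-S_iS_i^*)-(\Id-S_i^*S_i)\,S_jS_i^*.$$
Both $S_i^*S_j$ and $S_jS_i^*$ are contractions that preserve degree. By
Proposition \ref{prop:defect}, $\|[S_i^*,S_j]\|_n\le2C/(n+1)$ for large $n$, and
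$D=\max_n\dim\cN_n$ is finite. The blocks of degree less than $n$ have total rank
at most $Dn$, so
$$s_{Dn+1}\big([S_i^*,S_j]\big)\le\frac{2C}{n+1}\qquad\text{for large }n.$$
Hence $s_k([S_i^*,S_j])=O(1/k)$. The operators with $s_k=O(1/k)$ form a two-sided
ideal contained in $\mathcal L^{(1,\infty)}$. By the Leibniz rule for commutators,
$[S_{f_1}^*,S_{f_2}]$ is a finite sum of terms $X[S_i^*,S_j]Y$ with $X,Y$ bounded,
so it belongs to that ideal.
\end{proof}

When $Z(I)$ is a single line, it is shown in \cite{WZ1} that the commutators are
even of trace class. We do not reprove that separate statement. It fails already
for two lines, as one of the modules considered in \cite{DM} shows.

\begin{exam}
Let $d=2$ and $I=(z_1^2-z_2^2)$. For $n\ge1$, the space $\cN_n$ is spanned by
$e_n=\sum z_1^{n-b}z_2^b$, summed over even $b\in[0,n]$, and by the corresponding
sum over odd $b$. Let $k\ge1$. Since $z_1e_{2k}=e_{2k+1}\in\cN$, we have
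$S_1^*S_1e_{2k}=e_{2k}$. Since $\|e_{2k}\|^2=k+1$, we also have
$(\Id-S_1S_1^*)e_{2k}=P_{\cN}z_2^{2k}=e_{2k}/(k+1)$. Therefore
$$[S_1^*,S_1]\,e_{2k}=\frac{e_{2k}}{k+1},$$
and $O(1/k)$ cannot be replaced by $o(1/k)$ in Theorem \ref{thm:main}.
\end{exam}

\begin{thebibliography}{GWZhang}

\bibitem[AM]{AM} J. Agler and J. E. McCarthy, \emph{Distinguished varieties},
Acta Math. 194 (2005), 133--153.

\bibitem[Ar]{Ar} W. Arveson, \emph{The Dirac operator of a commuting $d$-tuple},
J. Funct. Anal. 189 (2002), 53--79.

\bibitem[BD]{BD} C. Bruce and A. Dor-On, \emph{A proof of the Arveson--Douglas
conjecture}, arXiv:2611.37464.

\bibitem[Cla]{Cla} D. N. Clark, \emph{Restrictions of $H^p$ functions in the
polydisk}, Amer. J. Math. 110 (1988), 1119--1152.

\bibitem[DFT]{DFT} L. Ding, X. Fang and X. Tang, \emph{The homogeneous
Arveson--Douglas theorem}, arXiv:2611.41335.

\bibitem[DM]{DM} R. G. Douglas and G. Misra, \emph{Some calculations for Hilbert
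modules}, J. Orissa Math. Soc. 12--15 (1993--1996), 75--85.

\bibitem[DP]{DP} R. G. Douglas and V. I. Paulsen, \emph{Hilbert Modules over
Function Algebras}, Longman Research Notes 217, 1989.

\bibitem[Er]{Er} T. Erd\'elyi, \emph{Inequalities for exponential sums},
arXiv:1602.02315.

\bibitem[GW1]{GWp1} K. Guo and P. Wang, \emph{Essentially normal Hilbert modules
and K-homology III: Homogenous quotient modules of Hardy modules on the bidisk},
Sci. China Ser. A 50 (2007), 387--411.

\bibitem[GW2]{GWp2} K. Guo and P. Wang, \emph{Essentially normal Hilbert modules
and K-homology IV: Quasi-homogenous quotient modules of Hardy module on the
polydisks}, Sci. China Math. 55 (2012), 1613--1626.

\bibitem[GWZhang]{GWZhang} K. Guo, K. Wang and G. Zhang, \emph{Trace formulas and
$p$-essentially normal properties of quotient modules on the bidisk},
J. Operator Theory 67 (2012), 511--535.

\bibitem[GWZhao]{GWZhao} K. Guo, P. Wang and C. Zhao, \emph{Essentially normal
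quotient weighted Bergman modules over the bidisk and distinguished varieties},
Adv. Math. 432 (2023).

\bibitem[GWZhu]{GWZhu} K. Guo, P. Wang and Z. Zhu, \emph{Essential normality of
quotient modules over the bidisk and sub-distinguished variety}, arXiv:2612.05805.

\bibitem[Ru]{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of
$\mathbb C^n$}, Springer, 1980.

\bibitem[WZ1]{WZ1} P. Wang and C. Zhao, \emph{Essential normality of homogenous
quotient modules over the polydisc: distinguished variety case}, arXiv:1508.03481.

\bibitem[WZ2]{WZ2} P. Wang and C. Zhao, \emph{Polydisc version of Arveson's
conjecture}, arXiv:1609.07777.

\bibitem[WZZ]{WZZ} P. Wang, C. Zhao and Z. Zhu, \emph{Essential normality of
quotient modules vs.\ Hilbert--Schmidtness of submodules in $H^2(\mathbb D^2)$},
arXiv:2407.18455.

\end{thebibliography}
\end{document}
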